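\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.125in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dbb}{\bar{\partial}_b}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\jb}{\bar{j}}
\newcommand{\kb}{\bar{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title[A Siu formula with CR Paneitz boundary term]{A Siu formula with CR Paneitz boundary term and rigidity of pseudo-Hermitian harmonic maps in all dimensions}
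\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a version of Siu's $\partial\bar\partial$-formula whose boundary term is the CR Paneitz energy of a map. Unlike the formula of Li and Son, it does not degenerate in dimension three. We deduce that a pseudo-Hermitian harmonic map from a closed Sasakian manifold of any dimension $2m+1\ge3$ into a complete K\"ahler manifold of strongly negative curvature is either CR or constant along the Reeb flow. If its rank is at least three at a single point, it is CR or anti-CR. Examples show that the torsion hypothesis cannot be removed in any dimension. We also extend Takeuchi's theorem on the nonnegativity of the CR Paneitz operator from functions to maps.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M^{2m+1},\theta)$, $m\ge1$, is a closed, connected, strictly pseudoconvex pseudo-Hermitian manifold, with Reeb field $T$ and volume form $dV=\theta\wedge(d\theta)^m$. It is called \emph{Sasakian} if its Webster torsion $A_{jk}$ vanishes. A smooth map $f$ from $M$ into a K\"ahler manifold $N$ is \emph{pseudo-Hermitian harmonic} if it is critical for
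\begin{equation}
E[f]=\int_M|\dbb f|^2\,dV .
\end{equation}
Li and Son \cite{LS} introduced these maps and extended the third order operator $P$ of Graham and Lee \cite{GL} from functions to maps. They obtained the following counterpart of Siu's rigidity theorem \cite{Siu}.

\begin{theorem}[Li--Son]\label{thm:LS}
Let $m\ge2$, and let $f\colon M\to N$ be a smooth map into a K\"ahler manifold.
\begin{enumerate}[(a)]
\item If $N$ is strongly seminegative, then $\int_M\la Pf,\dbb\bar f\ra\le0$.
\item If $M$ is Sasakian, $N$ is strongly negative, and $f$ is pseudo-Hermitian harmonic of rank at least $4$ on a dense set, then $f$ is CR or anti-CR.
\end{enumerate}
\end{theorem}

Both parts come from an integral formula on $M$, \cite[Theorem~1.2]{LS}. There $P$ carries the factor $(m-1)/m$, and for $m=1$ the formula reads $0=0$.

Earlier theorems of Siu type on Sasakian manifolds are due to Petit \cite{Pet} for harmonic maps and to Chong, Dong, Ren and Yang \cite{CDRY} for pseudoharmonic maps. More recently, Dong, Liu and Zhao \cite{DLZ} added a multiple of $\int|df(T)|^2$ to $E$, which makes the equation elliptic. For $m\geq2$ they showed that the critical maps satisfy $df(T)=0$, and they proved rigidity when the rank is at least three at one point. Huang and Liu \cite{HL} treated the same elliptic equation on complete Sasakian manifolds, and their Siu-type theorem also requires $m\ge2$. The equation for $E$ itself is not even hypoelliptic, since all CR maps solve it, and $df(T)$ need not vanish. In dimension three, Takeuchi \cite{Tak} proved the analogue of part (a) for \emph{functions} on embeddable CR manifolds.

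We give a formula that is effective for every $m\ge1$. It involves an extension of $f$ to a K\"ahler manifold bounded by $M$. Let $N$ be a Riemannian manifold, and extend its metric $\la\cdot,\cdot\ra$ and its curvature $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$ complex multilinearly. Put
\begin{equation}
K(U,V)=-\la R(U,V)\bar V,\bar U\ra\in\RR,\qquad U,V\in T_yN\otimes\CC .
\end{equation}
The condition $K\ge0$ is Sampson's condition of nonpositive Hermitian sectional curvature \cite{Sam}, and it implies nonpositive sectional curvature. If $N$ is K\"ahler, then $K(U,V)$ is Siu's curvature form evaluated on
\begin{equation}\label{e:xi}
U^{1,0}\otimes V^{0,1}-V^{1,0}\otimes U^{0,1}.
\end{equation}
Thus $N$ is \emph{strongly seminegative} if $K\ge0$, and \emph{strongly negative} if $K(U,V)>0$ whenever \eqref{e:xi} is nonzero.

In a unitary frame (see Section~\ref{sec:eq}), the \emph{Paneitz energy} of $f\colon M\to N$ is
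\begin{equation}\label{e:P}
\PP(f)=\int_M\Big(|\Delta_bf|^2-m^2|df(T)|^2-4m\re\big(iA_{jk}\la f_{\jb},f_{\kb}\ra\big)\Big)dV .
\end{equation}
For K\"ahler targets it equals $-8\int_M\la Pf,\dbb\bar f\ra$. Energies of Paneitz type for maps were also considered by Dietrich \cite{Die}.

For a map $u$ from a K\"ahler manifold $(X,\omega)$ of complex dimension $m+1$ into $N$, we set, in a unitary frame of $X$,
\begin{equation}
Q(u)=\sum_{p,q}|u_{p\bar q}|^2-\Big|\sum_pu_{p\bar p}\Big|^2+\sum_{p,q}K(u_p,u_q).
\end{equation}
The map $u$ is harmonic if $\sum_pu_{p\bar p}=0$, and pluriharmonic if all $u_{p\bar q}$ vanish. When $M=\partial X$, we write $\nu=-JT$. If $M$ is Sasakian, its \emph{truncated cone} is the K\"ahler manifold
\begin{equation}\label{e:cone}
X=M\times(-\infty,0],\qquad J\partial_t=T,\qquad\omega=d(e^t\theta).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
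Let $m\ge1$, and let $f\colon M\to N$ be a smooth map into a Riemannian manifold. The identity
\begin{equation}\label{e:main}
\PP(f)=\int_M|\Delta_bf+m\,du(\nu)|^2\,dV+\frac{4m}{m+1}\int_XQ(u)\,\omega^{m+1}
\end{equation}
holds in the following two situations.
\begin{enumerate}[(i)]
\item Let $X$ be a compact connected K\"ahler manifold with strictly pseudoconvex boundary $M$. If $m\ge2$, assume $\omega|_M=d\theta$. Then \eqref{e:main} holds for every smooth extension $u\colon X\to N$ of $f$.
\item Let $M$ be Sasakian, let $X$ be its truncated cone, and let $N$ be complete with $K\ge0$. Then $f$ has a smooth harmonic extension $u\colon X\to N$ for which \eqref{e:main} holds.
\end{enumerate}
\end{theorem}

Part (ii) imposes no condition on the homotopy class of $f$ or on the Reeb orbits.

\begin{corollary}\label{cor:main}
Let $m\ge1$, and let $f\colon M\to N$ be smooth.
\begin{enumerate}[(a)]
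\item Let $N$ be complete with $K\ge0$. Suppose either that $M$ is Sasakian and $X$ is its truncated cone, or that $m=1$, $X$ is as in Theorem~\ref{thm:main}(i), and $f$ extends continuously to $X$. Then
\[
\PP(f)\ge0,
\]
with equality if and only if $f$ has a smooth pluriharmonic extension to $X$.
\item Let $M$ be Sasakian, and let $N$ be a strongly negative K\"ahler manifold, assumed complete if $m=1$. If $f$ is pseudo-Hermitian harmonic, then either $f$ is CR or $df(T)\equiv0$. If moreover $df$ has rank at least $3$ at one point, then $f$ is CR or anti-CR, and it is CR when $m=1$.
\end{enumerate}
\end{corollary}

Part (a) extends Theorem~\ref{thm:LS}(a) to dimension three. Every embeddable $M^3$ bounds a strictly pseudoconvex domain in a projective surface \cite[Theorem~8.1]{Lem}. So $\PP(f)\ge0$ for every map from such an $M$, whatever its torsion, into a complete simply connected manifold with $K\ge0$. The case $N=\RR$ is Takeuchi's theorem.

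Part (b) contains Theorem~\ref{thm:LS}(b). It adds dimension three, replaces rank four on a dense set by rank three at one point, and gives an alternative that needs no rank assumption. The main new case is $m=1$. For $m\ge2$ the proof is a refinement of the argument in \cite{LS}.

The rank cannot be lowered to two. To see this, pull back a nonconformal harmonic diffeomorphism between closed hyperbolic surfaces to a Sasakian circle bundle. The hypotheses on torsion and completeness are also needed.

\begin{proposition}\label{prop:sharp}
There are pseudo-Hermitian harmonic maps $f\colon M\to N$, neither CR nor anti-CR, of each of the following kinds.
\begin{enumerate}[(1)]
\item $m\ge1$ is arbitrary, $N$ is a complete complex hyperbolic manifold, and $f$ is an embedding.
\item $m\ge2$ is arbitrary, $N$ is a closed complex hyperbolic manifold, $f$ has rank $2m$ everywhere, and $\theta$ is arbitrarily $C^\infty$-close to a Sasakian contact form.
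\item $m=1$, $M$ is Sasakian, $N$ is strongly negative but incomplete, and $f$ is an embedding.
\end{enumerate}
\end{proposition}

By (3), the three-dimensional case cannot follow from a computation that only involves the geometry of $N$ near $f(M)$. Two rigidity statements that do hold with arbitrary torsion are Proposition~\ref{prop:circ} and Theorem~\ref{thm:more}(a). Theorem~\ref{thm:more}(b) extends the vanishing of $df(T)$ proved in \cite{DLZ} to dimension three.

The idea of extending harmonically and integrating $d^cu\wedge dd^cu$ over the boundary is taken from \cite{Tak}, where $u$ is a function and the metric on the filling is complete. Integral formulas on K\"ahler manifolds with boundary have also been used to extend CR functions and CR maps; see \cite{Wang}, \cite[\S6]{Dong} and the references there. The cone appears in \cite{CDRY}, with the extension that is constant in $t$. The new ingredients here are the exact boundary term for arbitrary maps, the harmonic extension with no contribution from the vertex, and the use of the square in \eqref{e:main} to determine $du(\nu)$.

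\section{The harmonic map equation and examples}\label{sec:eq}

We follow the conventions of \cite{Lee}. Let $\{Z_j\}$ be a local frame of $T^{1,0}M$ whose admissible coframe satisfies
\begin{equation}\label{e:str}
d\theta=i\theta^j\wedge\theta^{\jb},\qquad d\theta^j=\theta^k\wedge\omega_k{}^j+A_{\jb\kb}\,\theta\wedge\theta^{\kb}.
\end{equation}
Repeated indices are summed. Write $f_j=df(Z_j)$, $f_{\jb}=\overline{f_j}$ and $f_0=df(T)$. Further subscripts denote covariant derivatives for the Tanaka--Webster connection coupled to $f^*TN$, so that $f_{j\kb}=\nabla_{\kb}f_j$. The exterior covariant derivative of $df$ vanishes, so \eqref{e:str} gives
\begin{equation}\label{e:comm}
f_{jk}=f_{kj},\qquad f_{j\kb}-f_{\kb j}=i\delta_{jk}f_0,\qquad f_{0j}-f_{j0}=A_{jk}f_{\kb}.
\end{equation}
With $\Delta_bf=f_{j\jb}+f_{\jb j}$, it follows that
\begin{equation}\label{e:trace}
2f_{\jb j}=\Delta_bf-imf_0 .
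\end{equation}
The tension field for the Webster metric $g_\theta=\theta^2+d\theta(\cdot,J\cdot)$ is $\Delta_bf+f_{00}$. If $M$ is Sasakian, the Tanaka--Webster curvature form has only $\theta^j\wedge\theta^{\kb}$ components. Hence, on $f^*TN$-valued tensors,
\begin{equation}\label{e:ricci}
\nabla_j\nabla_k-\nabla_k\nabla_j=R(f_j,f_k),\qquad\nabla_0\nabla_{\jb}-\nabla_{\jb}\nabla_0=R(f_0,f_{\jb}).
\end{equation}
Functions on $M$ are integrated against $dV$, and divergences integrate to zero.

When $N$ is K\"ahler, we put
\[
a_j=(f_{\jb})^{1,0},\qquad b_j=(f_j)^{1,0},\qquad v=(f_0)^{1,0},\qquad\text{so that}\quad f_j=b_j+\bar a_j .
\]
The map $f$ is CR if $a=0$ and anti-CR if $b=0$. We have $E[f]=\int_M\sum|a_j|^2$, with Euler--Lagrange equation $\tau:=\nabla_ja_j=0$. By \eqref{e:trace}, $2\tau=(\Delta_bf-mJf_0)^{1,0}$. So $f$ is pseudo-Hermitian harmonic exactly when
\begin{equation}\label{e:EL}
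\Delta_bf=mJf_0 .
\end{equation}

The operator of \cite{LS} is $P_kf=\nabla_k\tau+imA_{jk}a_j$, and $\la Pf,\dbb\bar f\ra=\la P_kf,\bar b_k\ra$. Integration by parts gives
\[
-\int_M\la Pf,\dbb\bar f\ra=\int_M\la\tau,\overline{\tau+imv}\ra-\frac{im}2\int_MA_{jk}\la f_{\jb},f_{\kb}\ra .
\]
The real part of the right side is $\PP(f)/8$. By \eqref{e:comm}, its imaginary part is
\[
-\frac m4\int_M\big(\la\Delta_bf,f_0\ra+2\re (A_{jk}\la f_{\jb},f_{\kb}\ra)\big)=\frac m4\int_MT\la f_j,f_{\jb}\ra=0 .
\]
This proves the relation stated after \eqref{e:P}.

For some targets no condition on torsion, dimension or rank is required. The next proposition applies to every bounded symmetric domain with its Bergman metric. It generalizes \cite[Example~1]{LS}, which concerns embeddings of spheres in the ball.

\begin{proposition}\label{prop:circ}
Let $\Omega\subset\CC^n$ be a domain with $\zeta\Omega\subset\Omega$ for $|\zeta|\le1$. Let $g$ be a K\"ahler metric on $\Omega$ with nonpositive bisectional curvature, invariant under $z\mapsto e^{is}z$. Then every pseudo-Hermitian harmonic map $f\colon M\to(\Omega,g)$ is CR.
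\end{proposition}

\begin{proof}
Let $V=z^\alpha\partial/\partial z^\alpha$, and let $c$ be a constant $(1,0)$-vector. By the curvature assumption, $\zeta\mapsto g_{\zeta z}(c,\bar c)$ is subharmonic. It is also radial, hence nondecreasing in $|\zeta|$. Differentiating along real $\zeta$, we get
\[
2\re\la\nabla_cV,\bar c\ra=\frac{d}{d\zeta}\Big|_{\zeta=1}\zeta^2g_{\zeta z}(c,\bar c)\ge2|c|^2 .
\]
Since $V$ is holomorphic, $\nabla_{\jb}(V\circ f)=\nabla_{a_j}V$. Therefore
\[
0=-\re\int_M\la V\circ f,\bar\tau\ra=\re\int_M\la\nabla_{a_j}V,\bar a_j\ra\ge E[f].\qedhere
\]
\end{proof}

The following three examples prove Proposition~\ref{prop:sharp}. Recall that complex hyperbolic manifolds are strongly negative \cite{Siu}.

\begin{example}
Give $\CC H^{m+1}$ holomorphic sectional curvature $-4$. It contains $\RR H^{m+1}$ as a totally real, totally geodesic submanifold, and the full isometry group $G$ of $\RR H^{m+1}$ acts on it by holomorphic isometries. Let $\Gamma\subset G$ be a torsion-free cocompact lattice. Put $N=\Gamma\backslash\CC H^{m+1}$, and let $M$ be the unit tangent bundle of $\Gamma\backslash\RR H^{m+1}$.

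The contact distribution at $\xi\in M$ is spanned by the horizontal and vertical lifts $w^h,w^v$ of the vectors $w\perp\xi$. Let $\theta$ be the Liouville form, with the sign for which $d\theta(w^h,w^v)=|w|^2$. For $\lambda,r>0$ define
\[
J_\lambda w^h=\lambda^{-1}w^v,\qquad J_\lambda w^v=-\lambda w^h,\qquad f_r(\xi)=\exp(rJ\xi).
\]
The map $f_r$ embeds $M$ in $N$ as the boundary of a tube. Up to parallel transport, the Jacobi equation gives
\[
df_r(w^h)=(\cosh r)\,w,\qquad df_r(w^v)=(\sinh r)\,Jw,\qquad df_r(T)=\pm(\cosh2r)\,\xi .
\]
So $J_{\tanh r}$ is the CR structure induced by $f_r$, and $J_\lambda$ is integrable for $0<\lambda<1$. Its Nijenhuis tensor is a Laurent polynomial in $\lambda$, hence $J_\lambda$ is integrable for all $\lambda>0$. Its Levi form is positive, and
\[
|\dbb f_r|^2=\frac m{4\lambda}(\lambda\cosh r-\sinh r)^2,\qquad|\partial_bf_r|^2=\frac m{4\lambda}(\lambda\cosh r+\sinh r)^2 .
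\]
Fix $\lambda>1$ and choose $r$ with $\coth r=\lambda$. Then $f_r$ is neither CR nor anti-CR, and $dE[f_r]/dr=0$.

We claim that $W=\Delta_bf_r-mJdf_r(T)$ vanishes. Its lift to the unit tangent bundle of $\RR H^{m+1}$ is $G$-equivariant. The group $G$ acts transitively there, and the stabilizer of $\xi$ contains an element acting as $-1$ on $\xi^\perp$. Hence $W=c_1\partial_rf_r+c_2df_r(T)$ with constants $c_1,c_2$. These two fields are orthogonal, so $dE[f_r]/dr=0$ gives $c_1=0$.

Finally, $f_r$ is invariant under the flip $\xi\mapsto-\xi$ combined with complex conjugation on $N$. This pair of isometries preserves the contact distribution and reverses both $T$ and the complex structure of $N$. So it preserves $W$ and reverses $df_r(T)$, and $c_2=0$.
\end{example}

\begin{example}
Let $B$ be a closed complex hyperbolic manifold of complex dimension $m\ge2$, and let $N$ be $B$ with the opposite complex structure. Let $\pi\colon M\to B$ be the unit circle bundle of the anticanonical bundle. It carries a Sasakian form $\theta$ with $d\theta=\pi^*\omega_B$. Take a nonconstant $\sigma\in C^\infty(B,\RR)$ and put $\theta_\epsilon=e^{\epsilon\sigma\circ\pi}\theta$. In terms of $\theta$, the energy for $\theta_\epsilon$ is $\int_Me^{m\epsilon\sigma}\sum|a_j|^2$, with Euler--Lagrange equation
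\begin{equation}\label{e:eps}
\tau+m\epsilon\,\sigma_ja_j=0 .
\end{equation}

For $f=\varphi\circ\pi$, this is an elliptic system for $\varphi\colon B\to N$, and at $\epsilon=0$ it is the harmonic map equation. The Jacobi operator of the identity map is $\nabla^*\nabla-\mathrm{Ric}$, which is invertible. For small $\epsilon$, the implicit function theorem in $C^{2,\alpha}$ and elliptic regularity give a smooth solution $\varphi_\epsilon$ near the identity.

The map $f=\varphi_\epsilon\circ\pi$ has rank $2m$, and $a_1,\dots,a_m$ are everywhere linearly independent. In particular $f$ is not CR. If it were anti-CR, then $\varphi_\epsilon$ would be antiholomorphic, hence harmonic, so $\tau=0$. For $\epsilon\ne0$, \eqref{e:eps} would then force $d\sigma=0$.
\end{example}

\begin{example}
This example uses the quadric model of Rossi's nonembeddable spheres. Let $M=\{z\in\CC^3:\sum z_\alpha^2=0,\ |z|=1\}$ with its standard Sasakian structure. For small $\epsilon\ge0$ let
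\[
N_\epsilon=\Big\{w\in\CC^3:\sum w_\alpha^2=\epsilon,\ \tfrac12<|w|<\tfrac78\Big\},\qquad\omega=-i\partial\bar\partial\log(1-|w|).
\]
The double cover $w=2^{-1/2}(\zeta_1^2-\zeta_2^2,\,i(\zeta_1^2+\zeta_2^2),\,2\zeta_1\zeta_2)$ of the punctured cone satisfies $|w|=|\zeta|^2$. Thus $N_0$ is locally complex hyperbolic. Strong negativity is an open condition and $\overline{N_0}$ is compact, so $N_\epsilon$ is strongly negative for small $\epsilon$.

For $s\in\CC$ with $|s|$ near $3/4$, consider the $O(3)$-equivariant embeddings
\[
f_s\colon M\to N_\epsilon,\qquad f_s(z)=sz+\frac\epsilon{2s}\bar z,\qquad\rho^2:=|f_s|^2=|s|^2+\frac{\epsilon^2}{4|s|^2}.
\]
For $\epsilon>0$ they are neither CR nor anti-CR. At $z_0=(1,i,0)/\sqrt2$ the contact plane is $\CC e_3$. At $f_s(z_0)$ the squared length of $e_3$ is a fixed multiple of $1/(\rho(1-\rho))$. Hence
\[
E[f_s]=\frac{c\,\epsilon^2}{|s|^2\rho(1-\rho)}
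\]
with a constant $c>0$. As $\epsilon\to0$ the denominator tends uniformly to $|s|^3(1-|s|)$, which has a strict maximum at $|s|=3/4$. So for small $\epsilon>0$, the function $s\mapsto E[f_s]$ has a critical point with $|s|$ near $3/4$. Fix such an $s$.

The equivariant field $W=\Delta_bf_s-Jdf_s(T)$ is fixed at $z_0$ by the reflection in the third coordinate. So $W(z_0)$ is tangent to the complex curve $N_\epsilon\cap\{w_3=0\}$, which $s\mapsto f_s(z_0)$ parametrizes locally. Since $O(3)$ is transitive on $M$, the field $W$ is a variation field of the family $f_s$. Criticality now gives $\int_M|W|^2=0$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}

For a smooth map $u\colon X\to N$, let $D$ be the exterior covariant derivative on $u^*TN$-valued forms. Put
\[
\gamma=-du\circ J,\qquad\beta=\la\gamma\wedge D\gamma\ra .
\]
If $\omega=i\phi^p\wedge\bar\phi^p$, then
\begin{equation}\label{e:Dgamma}
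\gamma=-iu_p\phi^p+iu_{\bar p}\bar\phi^p,\qquad D\gamma=2iu_{p\bar q}\,\phi^p\wedge\bar\phi^q .
\end{equation}
The first lemma is the formula of Siu and Sampson \cite{Siu,Sam}. We include the proof to fix the constants.

\begin{lemma}\label{lem:int}
$\displaystyle d(\beta\wedge\omega^{m-1})=-\frac4{m(m+1)}\,Q(u)\,\omega^{m+1}$.
\end{lemma}

\begin{proof}
Let $\{e_p\}$ be dual to $\{\phi^p\}$. Every $4$-form $\Phi$ satisfies
\[
\Phi\wedge\omega^{m-1}=\frac{\Lambda(\Phi)}{m(m+1)}\,\omega^{m+1},\qquad\Lambda(\Phi):=\sum_{p<q}\Phi(e_p,e_q,\bar e_p,\bar e_q).
\]
We have $d\beta=\la D\gamma\wedge D\gamma\ra-\Psi$, where $\Psi=\la\gamma\wedge D^2\gamma\ra$. By \eqref{e:Dgamma},
\[
\Lambda\la D\gamma\wedge D\gamma\ra=4\Big|\sum_pu_{p\bar p}\Big|^2-4\sum_{p,q}|u_{p\bar q}|^2 .
\]
Next, summing over the $(2,2)$-shuffles $\pi$,
\[
\Psi(V_1,\dots,V_4)=2\sum_\pi\sgn(\pi)\big\la R\big(du(V_{\pi3}),du(V_{\pi4})\big)\gamma(V_{\pi2}),\gamma(V_{\pi1})\big\ra .
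\]
If $\gamma$ is replaced by $du$, this sum vanishes by the Bianchi identity. For $(V_1,\dots,V_4)=(e_p,e_q,\bar e_p,\bar e_q)$, the replacement changes the sign of the two terms with $\{\pi1,\pi2\}=\{1,2\}$ or $\{3,4\}$, and leaves the others unchanged. Hence
\[
\Psi(e_p,e_q,\bar e_p,\bar e_q)=-4\la R(u_{\bar p},u_{\bar q})u_q,u_p\ra-4\la R(u_p,u_q)u_{\bar q},u_{\bar p}\ra=8K(u_p,u_q),
\]
with no summation. Thus $\Lambda(d\beta)=-4Q(u)$, and the lemma follows because $d\omega=0$.
\end{proof}

The second lemma identifies the boundary term.

\begin{lemma}\label{lem:bdry}
Let $M$ be a real hypersurface in $X$ with the induced CR structure. Put $f=u|_M$, $\eta=du(\nu)$, and
\[
\mu=\Delta_bf+m\eta,\qquad C_j=-if_{0j}-\eta_j+2iA_{jk}f_{\kb}.
\]
Then, on $M$,
\begin{equation}\label{e:point}
m\,\beta\wedge(d\theta)^{m-1}=\big(\la\eta,\mu\ra+2\re\la f_{\jb},C_j\ra\big)dV,
\end{equation}
and
\begin{equation}\label{e:bdry}
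m^2\int_M\beta\wedge(d\theta)^{m-1}=\int_M|\mu|^2-\PP(f).
\end{equation}
If $u$ is pluriharmonic, then $\mu=0$ and $\PP(f)=0$.
\end{lemma}

\begin{proof}
The pull-back of $\gamma$ to $M$ is $-if_j\theta^j+if_{\jb}\theta^{\jb}+\eta\theta$. Differentiating with \eqref{e:str} and using $f_{jk}=f_{kj}$, we find
\begin{equation}\label{e:DM}
D\gamma|_M=i\big(f_{j\kb}+f_{\kb j}+\delta_{jk}\eta\big)\theta^j\wedge\theta^{\kb}+C_j\,\theta\wedge\theta^j+\bar C_j\,\theta\wedge\theta^{\jb}.
\end{equation}
Indeed, the coefficient of $\theta\wedge\theta^j$ is $-if_{j0}+iA_{jk}f_{\kb}-\eta_j$, which equals $C_j$ by \eqref{e:comm}. The trace of the expression in parentheses is $\mu$. Now \eqref{e:point} follows from
\[
m\,\theta\wedge i\theta^j\wedge\theta^{\kb}\wedge(d\theta)^{m-1}=\delta_{jk}\,dV .
\]

Integration by parts and \eqref{e:trace} give
\[
-2\re\int_M\la f_{\jb},\eta_j\ra=\int_M\la\Delta_bf,\eta\ra,\qquad
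2\re\int_M\la f_{\jb},-if_{0j}\ra=2\re\int_Mi\la f_{\jb j},f_0\ra=m\int_M|f_0|^2 .
\]
So the left side of \eqref{e:bdry} equals
\[
\int_M\Big(m^2|\eta|^2+2m\la\eta,\Delta_bf\ra+m^2|f_0|^2+4m\re\big(iA_{jk}\la f_{\jb},f_{\kb}\ra\big)\Big).
\]
Completing the square proves \eqref{e:bdry}. If $u$ is pluriharmonic, then $D\gamma=0$. So $\beta=0$, and $\mu=0$ by \eqref{e:DM}. Hence $\PP(f)=0$.
\end{proof}

We shall use Hamilton's solution of the Dirichlet problem \cite{Ham} in the following form. \emph{A smooth map from a compact connected Riemannian manifold with nonempty boundary into a complete manifold of nonpositive sectional curvature is homotopic, relative to the boundary, to a harmonic map that is smooth up to the boundary.} The target need not be compact. Indeed, the speed of the heat flow is a subsolution of the heat equation with zero boundary values, so it decays exponentially and the flow stays in a compact set.

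In the next lemma $M$ is Sasakian, and norms refer to the product metric $dt^2+g_\theta$. The cone metric is $e^t(dt^2+g_\theta)$. Its Laplacian is $e^{-t}\LL$, where
\[
\LL=\partial_t^2+m\partial_t+\Delta_{g_\theta}.
\]
With $u_t=du(\partial_t)$ and $u_0=du(T)$, the harmonic map equation on the cone is
\begin{equation}\label{e:harm}
\nabla_tu_t+mu_t+\Delta_bu+\nabla_0u_0=0 .
\end{equation}

\begin{lemma}\label{lem:ext}
Let $M$ be Sasakian, and let $N$ be complete with nonpositive sectional curvature. Every smooth $f\colon M\to N$ extends to a smooth solution $u$ of \eqref{e:harm} on $M\times(-\infty,0]$ with $|du|$ bounded. Moreover,
\[
G(t):=\int_{M\times\{t\}}\big(|\nabla u_t|^2+|\nabla u_0|^2\big)dV
\]
tends to zero along some sequence $t_n\to-\infty$.
\end{lemma}

\begin{proof}
Let $F(x,t)=f(x)$ and $\kappa=\sup_M|\Delta_bf+f_{00}|$. For $L\ge4$, Hamilton's theorem gives a solution $u=u^L$ of \eqref{e:harm} on $M\times[-L,0]$ that is homotopic to $F$ relative to the boundary. Constants $C$ below do not depend on $L$.

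\emph{Step 1: the distance to $F$.} Let $\rho$ be the length of the geodesic from $F$ to $u$ determined by the homotopy. The distance function of the universal cover of $N$ is convex on the product, and off the diagonal its gradient in each factor has length one. As in \cite{SY}, the chain rule therefore gives $\LL\rho\ge-\kappa$ where $\rho>0$. The function
\[
w(t)=\frac\kappa m\Big(-t-L\,\frac{e^{-mt}-1}{e^{mL}-1}\Big)
\]
satisfies $\LL w=-\kappa$ and $w(0)=w(-L)=0$, so $w\ge0$. The maximum principle on $\{\rho>w\}$ yields
\begin{equation}\label{e:C0}
\rho\le w\le\kappa|t|/m .
\end{equation}
Comparing derivatives at the two ends, we get $|u_t|\le\kappa$ at $t=0$, and $|u_t|\le w'(-L)\le2\kappa L$ at $t=-L$.

\emph{Step 2: the derivatives $u_t$ and $u_0$.} Equation \eqref{e:harm} is invariant under translation in $t$. It is also invariant under the Reeb flow, because $M$ is Sasakian. So $u_t$ and $u_0$ are Jacobi fields along $u$, and the curvature assumption gives
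\begin{equation}\label{e:Jac}
\LL|u_t|^2\ge2|\nabla u_t|^2,\qquad\LL|u_0|^2\ge2|\nabla u_0|^2 .
\end{equation}
Since $\LL e^{-mt}=0$, the maximum principle implies
\[
|u_0|\le\sup_M|f_0|,\qquad|u_t|^2\le\kappa^2+4\kappa^2L^2e^{-m(t+L)} .
\]
In particular, $|u_t|\le C$ for $-L/2\le t\le0$.

\emph{Step 3: the full gradient.} Let $d_Mu$ be the differential of $u$ along $M$. By \eqref{e:harm},
\[
\frac d{dt}\int_{M\times\{t\}}\big(|d_Mu|^2-|u_t|^2\big)=-2\int_{M\times\{t\}}\la\Delta_bu+\nabla_0u_0+\nabla_tu_t,u_t\ra=2m\int_{M\times\{t\}}|u_t|^2\ge0 .
\]
Hence, for $-L/2\le t\le0$,
\[
\int_{M\times\{t\}}|du|^2\le\int_M|df|^2+2\int_{M\times\{t\}}|u_t|^2\le C .
\]
For the product metric, the tension field of $u$ is $-mu_t$ and $\partial_t$ is parallel. So the Bochner formula gives $\LL|du|^2\ge-C|du|^2$. Also $|du|^2\le C$ at $t=0$, by Step~1. The interior and boundary local maximum principles \cite[Theorems~9.20 and~9.26]{GT} bound such a subsolution by its local $L^1$ norm and its boundary values. The coefficients of $\LL$ do not depend on $t$, so
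\begin{equation}\label{e:C1}
|du^L|\le C\quad\text{on }M\times[1-L/2,0].
\end{equation}

\emph{Step 4: the limit.} By \eqref{e:C0} and the completeness of $N$, the maps $u^L$ send each compact set into a fixed compact subset of $N$. With \eqref{e:C1}, the $L^p$ and Schauder estimates bound all derivatives on compact sets, up to $t=0$. So along some sequence $L\to\infty$ the maps converge smoothly on compact sets. The limit $u$ solves \eqref{e:harm}, extends $f$, and has bounded gradient.

For this $u$, the function $y(t)=\int_{M\times\{t\}}(|u_t|^2+|u_0|^2)$ is bounded, and $y''+my'\ge2G$ by \eqref{e:Jac}. Choose $0\le\chi\in C_c^\infty((-2,-1))$ with integral one, and put $\chi_n(t)=n^{-1}\chi(t/n)$. Then
\[
2\int G\chi_n\,dt\le\int y\,(\chi_n''-m\chi_n')\,dt\le C/n .
\]
So $G(t_n)\le C/n$ for some $t_n\in(-2n,-n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i), $\nu$ points outward, $dV$ gives the boundary orientation, and $\omega^{m-1}|_M=(d\theta)^{m-1}$. So \eqref{e:main} follows from Lemma~\ref{lem:int}, Stokes' theorem and \eqref{e:bdry}.

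In case (ii), take $u$ from Lemma~\ref{lem:ext} and put $I(t)=\int_{M\times\{t\}}\beta\wedge(d\theta)^{m-1}$. Lemma~\ref{lem:int} gives
\begin{equation}\label{e:stokes}
\frac4{m(m+1)}\int_{M\times[t,0]}Q(u)\,\omega^{m+1}=e^{(m-1)t}I(t)-I(0).
\end{equation}
Apply \eqref{e:point} to the slice $M\times\{t\}$ with the contact form $\theta$. There $\eta=u_t$, and by \eqref{e:harm},
\[
\mu=-\nabla_tu_t-\nabla_0u_0,\qquad C_j=-i\nabla_ju_0-\nabla_ju_t .
\]
Since $|du|$ is bounded, $|I(t)|\le C\,G(t)^{1/2}$, and so $I(t_n)\to0$. Also $Q(u)\ge0$, because $u$ is harmonic and $K\ge0$. We may therefore let $t=t_n\to-\infty$ in \eqref{e:stokes} by monotone convergence. Substituting \eqref{e:bdry} for $I(0)$ gives \eqref{e:main}.
\end{proof}

\section{Positivity and rigidity/Proof of Corollary~\ref{cor:main}}

We begin with part (a). Take the harmonic extension $u$ given by Theorem~\ref{thm:main}(ii) in the first case, and by Hamilton's theorem in the second. Every term on the right of \eqref{e:main} is nonnegative, so $\PP(f)\ge0$. If $\PP(f)=0$, then
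\begin{equation}\label{e:eq}
u_{p\bar q}=0\ \text{ and }\ K(u_p,u_q)=0\ \text{ on }X,\qquad m\,du(\nu)=-\Delta_bf\ \text{ on }M .
\end{equation}
These hold for all $p,q$ in any unitary frame, and by continuity up to the boundary. Conversely, if $f$ has a pluriharmonic extension, then $\PP(f)=0$ by Lemma~\ref{lem:bdry}. This proves (a).

For part (b) we need two standard facts. The first is a form of Siu's algebraic argument.

\begin{lemma}\label{lem:alg}
Let $N$ be strongly negative, and let $U_1,\dots,U_l\in T_yN\otimes\CC$ satisfy $K(U_j,U_k)=0$ for all $j,k$. Then the $U_j$ are all of type $(1,0)$, or all of type $(0,1)$, or they span a complex line.
\end{lemma}

\begin{proof}
We have $U_j^{1,0}\otimes U_k^{0,1}=U_k^{1,0}\otimes U_j^{0,1}$. Suppose that neither of the first two cases occurs, and fix $k$ with $U_k^{0,1}\ne0$. Contracting the second factor with a linear form equal to $1$ on $U_k^{0,1}$ gives $U_j^{1,0}=c_jU_k^{1,0}$ for all $j$. Hence $U_k^{1,0}\neq0$, and the relation then gives $U_j^{0,1}=c_jU_k^{0,1}$.
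\end{proof}

\begin{lemma}\label{lem:uc}
Let $s$ be a smooth section of a complex vector bundle with connection over a connected manifold $Y$, and suppose that $s$ vanishes on a nonempty open set. Then $s\equiv0$ in each of the following cases:
\begin{enumerate}[(i)]
\item $Y$ is a complex manifold, and $\nabla^{0,1}s\equiv0$ or $\nabla^{1,0}s\equiv0$;
\item $Y$ is Sasakian, $\nabla_0s\equiv0$, and either $\nabla_{\jb}s\equiv0$ for all $j$ or $\nabla_js\equiv0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) we may assume, after conjugating, that $\nabla^{0,1}s=0$. Over a holomorphic disc, $\nabla^{0,1}$ defines a holomorphic structure for which $s$ is holomorphic. So if $s$ vanishes near one point of a coordinate ball, then it vanishes on the slice of the ball by each complex line through that point, hence on the ball. Connectedness gives (i). Case (ii) follows by pulling back to the complex manifold $Y\times\RR$.
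\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}(b)]
We first prove that, for all $j,k$,
\begin{equation}\label{e:key}
\nabla_ka_j=0,\qquad v\otimes\bar a_j=0 .
\end{equation}

\emph{The case $m=1$.} The first equation is $\tau=0$. By \eqref{e:EL} we have $|\Delta_bf|=|f_0|$, so $\PP(f)=0$. Thus \eqref{e:eq} holds on the truncated cone, and in particular $du(\nu)=-Jf_0$. Along $M$ the vectors $Z_1$ and $(\nu-iT)/\sqrt2$ form a unitary frame, and
\[
du(\nu-iT)=-Jf_0-if_0=-2iv .
\]
Hence $K(v,f_1)=0$ by \eqref{e:eq}. Since $v$ has type $(1,0)$, the tensor \eqref{e:xi} for this pair is $v\otimes\bar a_1$. It vanishes by strong negativity.

\emph{The case $m\ge2$.} We use the formula of Li and Son, whose derivation in this case is short. By \eqref{e:comm},
\begin{equation}\label{e:ab}
\nabla_{\jb}b_k=\nabla_ka_j+i\delta_{jk}v .
\end{equation}
Using $\tau=0$, integration by parts and \eqref{e:ricci}, we get
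\[
\int_M\sum_{j,k}|\nabla_ka_j|^2=\int_M\la\nabla_ka_j,\nabla_j\bar b_k\ra=-\int_M\la R(f_j,f_k)a_j,\bar b_k\ra=-\frac12\int_M\sum_{j,k}K(f_j,f_k).
\]
The last equality uses $f_{\jb}=a_j+\bar b_j$ and the fact that $R(f_j,f_k)$ preserves types. It follows that $\nabla_ka_j=0$ and $K(f_j,f_k)=0$, so
\[
b_j\otimes\bar a_k=b_k\otimes\bar a_j .
\]
Apply $\nabla_{\bar l}$ to this identity. By \eqref{e:ab} we obtain $\delta_{jl}\,v\otimes\bar a_k=\delta_{kl}\,v\otimes\bar a_j$. Taking $l=j\ne k$ completes the proof of \eqref{e:key}.

\emph{The alternative.} Let $m\geq1$. On the open set $O=\{a\ne0\}$ we have $f_0=0$ by \eqref{e:key}. So $\nabla_0a_j=(f_{0\jb})^{1,0}=0$ on $O$. Clearly $\nabla_0a=0$ also outside $\overline O$, hence on all of $M$. By \eqref{e:key} and Lemma~\ref{lem:uc}(ii), either $a\equiv0$ or $O$ is dense. In the first case $f$ is CR, and in the second $f_0\equiv0$.

\emph{The rank condition.} Suppose that $f$ is not CR and that $df$ has rank at least $3$ at some point. Then $f_0\equiv0$, which forces $m\ge2$. So $K(f_j,f_k)=0$, as shown above. Since $O$ is dense, there is a nonempty open set on which $a\ne0$ and the rank is at least $3$. There the $f_j$ span more than a complex line, and Lemma~\ref{lem:alg} gives $b=0$. By \eqref{e:ab} and \eqref{e:comm}, $\nabla_{\jb}b=0$ and $\nabla_0b=0$ on $M$. Lemma~\ref{lem:uc}(ii) now shows that $b\equiv0$, so $f$ is anti-CR.
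\end{proof}

We close with two further consequences. The first allows arbitrary torsion. The second concerns the equation of \cite{DLZ,HL}, which corresponds to $\epsilon=1/2$ in our normalization. For $m\ge2$ it is due to Dong, Liu and Zhao, and the new case is $m=1$.

\begin{theorem}\label{thm:more}
Let $f\colon M\to N$ be a smooth map into a complete K\"ahler manifold.
\begin{enumerate}[(a)]
\item Let $m=1$, let $X$ be as in Theorem~\ref{thm:main}(i), and let $N$ be strongly negative. Suppose that $f$ extends continuously to $X$ and has rank $3$ at one point. Then $\int_M\la Pf,\dbb\bar f\ra<0$ unless $f$ extends to a holomorphic or antiholomorphic map on $X$.
\item Let $M$ be Sasakian, $m\ge1$, and let $N$ be strongly seminegative. If $\Delta_bf+\epsilon f_{00}=mJf_0$ for some $\epsilon>0$, then $df(T)=0$ and $f$ is harmonic.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Corollary~\ref{cor:main}(a) we may assume $\PP(f)=0$, so that \eqref{e:eq} holds. The set of interior points where $du$ has rank at least $3$ is open and nonempty. By Lemma~\ref{lem:alg}, exactly one of $\partial u$ and $\bar\partial u$ vanishes at each of its points. Hence one of them vanishes on an open set. Pluriharmonicity means that $\nabla^{0,1}\partial u=0$ and $\nabla^{1,0}\bar\partial u=0$, so Lemma~\ref{lem:uc}(i) applies.

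(b) As in Petit's argument for harmonic maps \cite{Pet}, two integrations by parts and \eqref{e:ricci} give
\[
\int_M\la\Delta_bf,f_{00}\ra=-2\re\int_M\la\nabla_{\jb}f_{0j}+R(f_0,f_{\jb})f_j,f_0\ra=2\int_M\sum_j\big(|f_{0j}|^2+K(f_0,f_{\jb})\big).
\]
Integrating the identity $|\Delta_bf+\epsilon f_{00}|^2=m^2|f_0|^2$, we therefore obtain
\[
0=\PP(f)+4\epsilon\int_M\sum_j\big(|f_{0j}|^2+K(f_0,f_{\jb})\big)+\epsilon^2\int_M|f_{00}|^2 .
\]
All terms are nonnegative by Corollary~\ref{cor:main}(a), so $f_0$ is parallel. By \eqref{e:comm} and integration by parts,
\[
im\int_M|f_0|^2=\int_M\la f_{j\jb}-f_{\jb j},f_0\ra=0 .
\]
Thus $f_0=0$, and the equation reduces to $\Delta_bf=0$.
\end{proof}

\end{document}
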